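\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ox}{\mathcal{O}_X}
\newcommand{\Kx}{K_X}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\defe}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
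\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the higher rank Riemann--Kempf theorem]{A short proof of the Riemann--Kempf singularity theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a stable, generically generated, Petri $r$-injective bundle of rank $r$ and degree $d$ over a curve. Hitching described the tangent cone to the Brill--Noether locus $B^r_{r,d}$ at $E$ in terms of linear spans of subschemes of the rank one locus of $\PP \End E$. We give a short, direct proof of his theorem. The tangent cone is bounded from above by the leading terms of the minors of a matrix, and from below by the tangent spaces of the smooth loci on which $r$ columns of that matrix vanish. No desingularisation is needed.
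\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an effective line bundle of degree $d < g$ over a smooth projective curve $X$ of genus $g \ge 2$. Each divisor in $|L|$ spans a linear subspace of the canonical space $|\Kx|^*$. According to the Riemann--Kempf singularity theorem \cite{Kem}, these subspaces sweep out the projectivised tangent cone to $W_d(X)$ at $L$.

In higher rank, the Picard variety is replaced by the moduli space $U_X(r,d)$ of stable bundles of rank $r$ and degree $d$, and one analogue of $W_d(X)$ is
\[ B^r_{r,d} \ = \ \{ E \in U_X(r,d) : h^0(X,E) \ge r \} . \]
The role of the canonical curve is played by the rank one locus $\Delta \subseteq \PP \End E$, with the map to $\PP H^1(X, \End E)$ considered by Hwang and Ramanan \cite{HR}. To an $r$-dimensional space of sections $\Lambda$ which generically generates $E$, Hitching \cite{Hit} attaches a subscheme $Z_\Lambda \subset \PP E^*$ of length $d$. Under an injectivity hypothesis on the Petri map, he proves that the spans of the subschemes $Z_\Lambda \times_X \PP E$ of $\Delta$ sweep out a dense subset of the projectivised tangent cone $\TT_E B^r_{r,d}$, and he computes their defect \cite[Theorem 5.3]{Hit}.

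His proof has three ingredients. The scheme $Z_\Lambda$ is built from principal parts and adapted frames. The span is computed by a relative geometric Riemann--Roch theorem. Finally, the tangent cone is supplied by a theorem of Casalaina-Martin and Teixidor i Bigas \cite[Theorem 2.4]{CT}. This last ingredient is the deepest. One maps a moduli space of coherent systems to the Brill--Noether locus, proves that this is a desingularisation near $E$, identifies the normal bundle of the fibre over $E$, and applies Kempf's results on tangent cones to images of proper morphisms (\cite{Kem}, \cite[Chapters II and VI]{ACGH}). Related applications of this method appear in \cite[{\S} 3.3]{Mar} and \cite[{\S} 8]{HHN}. Another approach, through $L_\infty$ pairs, gives an \'etale local model of the Brill--Noether locus (\cite{Bud}; see also \cite[{\S} 4]{BD}), but under the stronger hypothesis that the whole Petri map is injective.

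The purpose of this note is to prove Hitching's theorem, with its original hypotheses, without this machinery. Near $E$, the Brill--Noether locus is defined by minors of a matrix $A$ which vanishes at $E$. Taking leading terms shows that any vector $v$ in the tangent cone satisfies $dA(v)|_\Lambda = 0$ for some $r$-dimensional $\Lambda$. For the converse, we \emph{hold $\Lambda$ fixed}. By the Petri hypothesis and the Jacobian criterion, the equations $A|_\Lambda = 0$ define a subscheme of the Brill--Noether locus which is smooth at $E$, and $v$ is tangent to it. These two observations (Proposition \ref{cone}) replace the appeal to \cite[Theorem 2.4]{CT}.

In {\S} \ref{subschemes} we obtain Hitching's schemes $Z_\Lambda$ by splitting a torsion sheaf into cyclic summands; this is a coordinate-free form of his construction. In {\S} \ref{spans} we check that the linear equations of $Z_\Lambda \times_X \PP E$ form the image of a restricted Petri map. This is dual to the case of \cite[Theorem 4.10 (b)]{Hit} that is needed. The theorem is stated and proved in {\S} \ref{cones} (Theorem \ref{main}). Beyond the standard local description of $U_X(r,d)$ and $B^r_{r,d}$, recalled in {\S} \ref{local}, the proof uses only textbook algebraic geometry. We end with two complements, on which the theorem does not depend: the reducedness of the tangent cone, and Hitching's corollary on secant varieties. The normality of the cone and the multiplicity formula, also proved in \cite{CT}, are not part of Hitching's theorem and are not treated here.

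\subsection*{Notation}
The ground field $\K$ is algebraically closed of characteristic zero. We write $\PP V$ for the space of lines in a vector space or bundle $V$, and give the empty set dimension $-1$. Cohomology is taken on $X$ unless another space is indicated.

\section{Torsion quotients and subschemes of scrolls} \label{subschemes}

Let $E$ be a bundle of rank $r$ over $X$, and $\pi \colon \PP E^* \to X$ the projection. Since $\pi_* \cO(1) = E$, it makes sense to ask whether a local section of $E$ vanishes on a closed subscheme $Z \subseteq \PP E^*$. Those which do form a subsheaf
\[ E(-Z) \ := \ \pi_* \left( \cI_Z \otimes \cO(1) \right) \ \subseteq \ E . \]
For finite $Z$, this is the dual of the bundle called $(E^*)_Z$ in \cite{Hit}. The following statement is \cite[Theorem 2.2]{Hit}.

\begin{lemma} \label{exists}
Let $E' \subseteq E$ be a subsheaf such that $\tau := E/E'$ has finite length $d$.
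\begin{enumerate}
\item[(a)] There is a subscheme $Z \subset \PP E^*$ of length $d$ with $E(-Z) = E'$.
\item[(b)] Suppose $\tau$ is supported at $d$ distinct points $x_1, \ldots, x_d$. Then the only such $Z$ is the reduced scheme $\{ \nu_1, \ldots, \nu_d \}$, where $\nu_i \in \PP E^*|_{x_i}$ is the annihilator of the hyperplane $\Image ( E'|_{x_i} \to E|_{x_i} )$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the structure theorem for modules over a discrete valuation ring, $\tau \cong \bigoplus_j \cO_{D_j}$, where each divisor $D_j$ is a positive multiple of a point. Let $q_j \colon E \to \cO_{D_j}$ be the resulting surjections. By the universal property of $\PP E^*$, each $q_j$ defines a section of $\pi$ over $D_j$. Its image is a subscheme $Z_j \cong D_j$, and restriction of sections of $\cO(1)$ to $Z_j$ is the map $q_j$.

If $i \ne j$ and $D_i$, $D_j$ are supported at the same point $x$, then $q_i$ and $q_j$ induce independent linear forms on $E|_x$, because $(q_i, q_j)$ is surjective. Thus the $Z_j$ are disjoint. Their union $Z$ has length $\sum_j \deg D_j = d$, and $E(-Z) = \bigcap_j \Ker q_j = E'$.

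(b) If $E(-Z) = E'$, then $\tau$ injects into $\pi_* \cO_Z(1)$, so $Z$ meets the fibre over each $x_i$. Having length $d$, it consists of one reduced point in each of these fibres. All sections of $E'$ vanish at this point, so it is $\nu_i$.
\end{proof}

\section{Linear spans and the Petri map} \label{spans}

From now on, $E$ is stable of rank $r$ and degree $d$, with $k := h^0(E) \ge r$. We put $\Gr := \Gr(r, H^0(E))$ and $T := H^1(\End E)$. Since $E$ is simple, Riemann--Roch gives
\begin{equation} \label{RR}
\dim T \ = \ r^2(g-1) + 1 \qquad \text{and} \qquad h \ := \ h^1(E) \ = \ k - d + r(g-1) .
\end{equation}
For $\Lambda \in \Gr$, multiplication of sections defines the \textsl{restricted Petri map}
\[ \mu_\Lambda \colon \Lambda \otimes H^0(\Kx \otimes E^*) \ \to \ H^0(E \otimes \Kx \otimes E^*) \ = \ T^* . \]
Its transpose under Serre duality is the cup product map
\[ c_\Lambda \colon T \ \to \ \Hom \left( \Lambda, H^1(E) \right), \qquad c_\Lambda(v)(s) \ = \ v \cup s . \]
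We set $T_\Lambda := \Ker c_\Lambda = ( \Image \mu_\Lambda )^\perp$. The bundle $E$ is called \textsl{Petri $r$-injective} if $\mu_\Lambda$ is injective, or equivalently $c_\Lambda$ is surjective, for every $\Lambda \in \Gr$.

On $\Delta := \PP E^* \times_X \PP E$, let $\cL$ be the tensor product of the pullbacks of $\cO_{\PP E^*}(1)$, $\Kx$ and $\cO_{\PP E}(1)$. Its direct image on $X$ is $E \otimes \Kx \otimes E^*$. Hence $H^0(\Delta, \cL) = T^*$, and $\cL$ defines a map $\psi \colon \Delta \dashrightarrow \PP T$.

\begin{definition}[{\cite[{\S\S} 3--4]{Hit}}]
The \textsl{span} of a closed subscheme $Y \subseteq \Delta$ is the linear subspace $\Span(Y) \subseteq \PP T$ cut out by $H^0(\Delta, \cI_Y \otimes \cL)$. For finite $Z \subset \PP E^*$, the \textsl{defect} of $Z \times_X \PP E$ is
\[ \defe ( Z \times_X \PP E ) \ := \ r \cdot \length(Z) - 1 - \dim \Span ( Z \times_X \PP E ) . \]
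\end{definition}

Let $U \subseteq \Gr$ be the open set of those $\Lambda$ for which $\Lambda \otimes \Ox \to E$ is an injection of sheaves. It is nonempty exactly when $E$ is generically generated. For $\Lambda \in U$, the cokernel $\tau_\Lambda$ has length $d$. We denote by $Z_\Lambda$ \emph{any} subscheme of length $d$ with
\[ E(-Z_\Lambda) \ = \ \Lambda \otimes \Ox ; \]
there is one by Lemma \ref{exists}. Let $U_1 \subseteq U$ be the set where $\tau_\Lambda$ is supported at $d$ distinct points. It is open, being the preimage of the set of reduced divisors under the morphism $U \to |\det E|$ given by $\Lambda \mapsto \wedge^r \Lambda$.

\begin{proposition} \label{span}
If $\Lambda \in U$, then $\mu_\Lambda$ is injective and $\Span ( Z_\Lambda \times_X \PP E ) = \PP T_\Lambda$.
\end{proposition}

\begin{proof}
Over an open subset of $X$, choose a frame $y_1, \ldots, y_r$ of $\Kx \otimes E^*$. This identifies $\Delta$ with $\PP E^* \times \PP^{r-1}$ there, the $y_i$ being homogeneous coordinates on the second factor. A section of $\cL$ has the form $\sum s_i y_i$ with $s_i$ local sections of $E$. It vanishes on $Z_\Lambda \times \PP^{r-1}$ if and only if each $s_i$ vanishes on $Z_\Lambda$, that is, lies in $\Lambda \otimes \Ox$. Therefore the linear equations of $Z_\Lambda \times_X \PP E$ are the global sections of the subsheaf
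\[ \Lambda \otimes \Kx \otimes E^* \ \hookrightarrow \ E \otimes \Kx \otimes E^* . \]
The map induced on global sections by this inclusion is $\mu_\Lambda$. Both claims follow.
\end{proof}

\section{Tangent cones} \label{cones}

\subsection{Local equations} \label{local}

We recall how $B^r_{r,d}$ is defined as a scheme; see \cite[{\S\S} 1.3--1.5]{CT}. The point $E \in U_X(r,d)$ has a smooth affine \'etale neighbourhood $(S, o)$ with a universal bundle $\cE \to X \times S$. The tangent space $T_o S$ is identified with $T$ by sending $v \colon \Spec \K[\varepsilon] \to S$ to the class of the extension
\begin{equation} \label{ext}
0 \ \to \ E \ \xrightarrow{\ \varepsilon\ } \ v^* \cE \ \to \ E \ \to \ 0 .
\end{equation}
After shrinking $S$, there is a complex $A \colon F^0 \to F^1$ of free $\cO_S$-modules of finite rank such that $F^\bullet \otimes M$ computes $H^\bullet(X \times S, \cE \otimes M)$ for every coherent $\cO_S$-module $M$, compatibly with coboundary maps. (One takes the direct image of $\cE(D) \to \cE(D)|_{D \times S}$ for an effective divisor $D$ of large degree on $X$.) The preimage $B \subseteq S$ of $B^r_{r,d}$ is defined by the minors of $A$ of size $\rank F^0 - r + 1$.

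Row and column operations near $o$ split off from $A$ an identity block of size $\rank A(o)$, and discarding this block changes neither the cohomology nor $B$. So we may assume that
\[ A \colon H^0(E) \otimes \cO_S \ \to \ H^1(E) \otimes \cO_S, \qquad A(o) = 0 , \]
and that $B$ is defined by the minors of size $k - r + 1$ of this $h \times k$ matrix. The derivative of $A$ at $o$ is given by
\begin{equation} \label{dA}
dA(v)(s) \ = \ v \cup s \qquad \text{for } v \in T, \ s \in H^0(E) .
\end{equation}
Indeed, $v^* A = \varepsilon \cdot dA(v)$, so $dA(v)$ is the coboundary map of (\ref{ext}); and the coboundary map of an extension is cup product with its class.

Let $C \subseteq T$ be the tangent cone to $B$ at $o$, the subscheme defined by the initial forms of all local equations of $B$. \'Etale maps preserve tangent cones, so $\TT_E B^r_{r,d} = \PP C$.

\begin{proposition} \label{cone} \quad
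\begin{enumerate}
\item[(a)] Every $v \in C$ belongs to $T_\Lambda$ for some $\Lambda \in \Gr$.
\item[(b)] If $\Lambda \in \Gr$ and $\mu_\Lambda$ is injective, then $T_\Lambda \subseteq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $A(o) = 0$, a minor of $dA$ of size $k - r + 1$ is either zero or the initial form of the corresponding minor of $A$. In both cases it vanishes on $C$. Thus for $v \in C$ we have $\rank dA(v) \le k - r$, so $\Ker dA(v)$ contains some $\Lambda \in \Gr$. By (\ref{dA}), this says that $v \in T_\Lambda$.

(b) Extend a basis of $\Lambda$ to a basis of $H^0(E)$, and let $S_\Lambda \subseteq S$ be defined by the vanishing of the first $r$ columns of $A$. Every minor of size $k - r + 1$ involves one of these columns, so $S_\Lambda$ is a closed subscheme of $B$ containing $o$. By (\ref{dA}), the Jacobian at $o$ of the equations of $S_\Lambda$ is $c_\Lambda$, which is surjective. Hence $S_\Lambda$ is smooth at $o$, and its tangent cone there is its tangent space $\Ker c_\Lambda = T_\Lambda$. As $S_\Lambda \subseteq B$, we get $T_\Lambda \subseteq C$.
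\end{proof}

\subsection{The singularity theorem}

\begin{theorem}[{Hitching \cite[Theorem 5.3]{Hit}}] \label{main}
Let $E$ be a stable, generically generated, Petri $r$-injective bundle of rank $r$ and degree $d < rg$, with $h^0(E) = k \ge r$.
\begin{enumerate}
\item[(a)] The defect of $Z_\Lambda \times_X \PP E$ equals $kr - 1$ for every $\Lambda \in U$.
\item[(b)] We have
\[ \TT_E B^r_{r,d} \ = \ \overline{ \bigcup_{\Lambda \in U} \Span \left( Z_\Lambda \times_X \PP E \right) } . \]
\item[(c)] If $U_1$ is nonempty, as is the case when $E$ is globally generated, then
\[ \TT_E B^r_{r,d} \ = \ \overline{ \bigcup_{\Lambda \in U_1} \Span \Big( \bigcup_{\nu \in Z_\Lambda} \PP \big( \nu \otimes E|_{\pi(\nu)} \big) \Big) } . \]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{span} and (\ref{RR}), the span has dimension $\dim T - rh - 1 = r(d-k)$. The defect is therefore $rd - 1 - r(d-k) = kr - 1$.

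(b) Since every $c_\Lambda$ is surjective, their kernels form a vector bundle
\[ N \ := \ \{ (\Lambda, v) \in \Gr \times T : v \in T_\Lambda \} \]
over $\Gr$. In particular $N$ is irreducible. By Proposition \ref{cone}, its image in $T$ is the closed set $C$. For any nonempty open $U' \subseteq \Gr$, the subset $N|_{U'}$ is dense in $N$, so
\begin{equation} \label{dense}
C \ = \ \overline{ \bigcup_{\Lambda \in U'} T_\Lambda } .
\end{equation}
Take $U' = U$ and apply Proposition \ref{span}.

(c) For $\Lambda \in U_1$, the scheme $Z_\Lambda$ is reduced by Lemma \ref{exists} (b), so $Z_\Lambda \times_X \PP E$ is the disjoint union of the spaces $\PP ( \nu \otimes E|_{\pi(\nu)} )$ for $\nu \in Z_\Lambda$. The formula now follows from Proposition \ref{span} and (\ref{dense}) with $U' = U_1$.

Finally, suppose $E$ is globally generated. Then $\cO(1)$ is base point free on the smooth $r$-fold $\PP E^*$. By Bertini's theorem, a general $\Lambda \in \Gr$ cuts out a finite reduced subscheme $Y$. Now $Y = \Proj \Sym \tau$, where $\tau = \Coker ( \Lambda \otimes \Ox \to E )$. Since $Y$ is finite, $\tau$ is a torsion sheaf with fibres of dimension at most one. Thus $\Lambda \in U$ and $\tau \cong \cO_D$ for a divisor $D$ of degree $d$. As $D \cong Y$ is reduced, $\Lambda \in U_1$.
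\end{proof}

\subsection{The scheme structure}

As in \cite{Hit}, the equalities in Theorem \ref{main} are equalities of sets. By \cite[Theorem 2.4]{CT} the cone is reduced, so they also hold as schemes. For completeness we derive this too, by a dimension count of the kind used in \cite{ACGH} and \cite{CT}. Here, and only here, we need the following classical fact \cite{EN, HE}.

\begin{quote}
Given an $h \times k$ matrix of polynomials on an affine space and $0 \le t < \min \{ h, k \}$, every component of the scheme defined by the minors of size $t+1$ has codimension at most $(h-t)(k-t)$. If equality holds for all components, the scheme is Cohen--Macaulay.
\end{quote}

\begin{proposition}
Under the hypotheses of Theorem \ref{main}, the cone $C$ is reduced, and its ideal is generated by the minors of $dA$ of size $k - r + 1$.
\end{proposition}

\begin{proof}
Let $C' \subseteq T$ be the scheme defined by these minors. The proof of Proposition \ref{cone} (a) shows that $C$ is a closed subscheme of $C'$. Both have as support the image of $N$, which is irreducible. So it suffices to show that $C'$ is reduced.

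We have $h - k + r = rg - d > 0$. Put $c := r(h - k + r)$. The quoted fact, with $t = k - r$, gives
\[ \dim T - c \ \le \ \dim C' \ \le \ \dim N \ = \ r(k-r) + \dim T - rh \ = \ \dim T - c . \]
Hence $C'$ is Cohen--Macaulay of codimension $c$, and the fibre $\Gr(r, \Ker dA(v))$ of $N$ over a general $v \in C'$ is finite. For such $v$, the space $\Lambda := \Ker dA(v)$ has dimension exactly $r$. The Zariski tangent space $T_v C'$ is then the kernel of the composite surjection
\[ T \ \xrightarrow{\ c_\Lambda\ } \ \Hom \left( \Lambda, H^1(E) \right) \ \to \ \Hom \left( \Lambda, \Coker dA(v) \right) , \]
so it has codimension $c$. Thus $C'$ is generically smooth. Being Cohen--Macaulay, it is reduced.
\end{proof}

\subsection{Secants to the rank one locus}

Write $\Sec^n \Delta \subseteq \PP T$ for the closure of the union of the spans of $n$ general points of $\psi(\Delta)$. The following statement needs no Petri hypothesis.

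\begin{corollary}[{Hitching \cite[Theorem 5.5]{Hit}}]
Let $E$ be stable and generically generated, of rank $r$ and degree $d < rg$. If $h^0(E) = r + n$ with $n \ge 1$, then $\Sec^n \Delta \subseteq \TT_E B^r_{r,d}$.
\end{corollary}

\begin{proof}
Fix a point $x$ at which $E$ is generated by global sections, so that $h^0(E(-x)) = n$. Let $\delta_1, \ldots, \delta_n$ be general points of $\Delta$, with images $\nu_1, \ldots, \nu_n$ in $\PP E^*$. Being general, the $\nu_i$ impose independent conditions on the $n$-dimensional space $H^0(E(-x))$ of sections of $\cO(1)$. The space $\Lambda \subseteq H^0(E)$ of sections vanishing at all the $\nu_i$ is therefore a complement to $H^0(E(-x))$. It maps isomorphically to $E|_x$, so $\Lambda \in U$.

By Propositions \ref{span} and \ref{cone} (b), the linear space $\PP T_\Lambda$ lies in $\TT_E B^r_{r,d}$. It contains each $\psi(\delta_i)$, because every section in $\Image \mu_\Lambda$ vanishes at $\delta_i$. The result follows on taking closures.
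\end{proof}

\end{document}
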